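# Poincaré duality models in families from perturbative Chern–Simons theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Lambrechts–Stanley theorem from spaces to fibrations. A fibration with simply connected base and simply connected Poincaré fiber of dimension at least five has a finite-rank commutative model with strict fiberwise Poincaré duality if and only if the master equation of its Chern–Simons theory has a solution. We deduce that, over the reals, every smooth bundle of this kind with even-dimensional fiber has such a model. General Poincaré fibrations need not have one.

## 1 Introduction

### 1.1 Poincaré duality on chain level and Feynman integrals

A *differential Poincaré duality algebra* is a finite-dimensional commutative differential graded algebra (CDGA) with a chain-level orientation whose pairing is perfect. Lambrechts and Stanley [LS] proved that every simply connected closed manifold is modeled by one.

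Hájek's thesis [H1] studies two routes to chain-level string topology. The algebraic route starts from a Poincaré duality model, and the geometric route sums Feynman integrals of Chern–Simons type. The two were compared in [CHV]. For a single simply connected manifold of dimension at least four, the graphs with loops do not contribute, for degree reasons.

For a family of manifolds, a Feynman integral is a differential form on the base, and graphs of every loop order can contribute. It is then unclear whether the algebraic route is available at all. We prove that it is available exactly when the Feynman rules can be defined consistently.

We work over a field $\Bbbk$ of characteristic zero. A *Poincaré fibration* is a fibration $E\to X$ such that

- $X$ is a simply connected finite complex, and
- the fiber $M$ is simply connected, and $H^*(M;\Bbbk)$ is a Poincaré duality algebra of degree $n\ge5$.

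We denote by $B$ the minimal Sullivan model of $X$ and by $B\to\Omega$ the minimal relative Sullivan model of the fibration.

**Definition 1.1 (Fiberwise Poincaré duality model).** A *fiberwise Poincaré duality model* is a morphism $B'\to A$ of non-negatively graded CDGAs, together with compatible quasi-isomorphisms $B\to B'$ and $\Omega\to A$, such that the following holds.

1. $A$ is a semifree $B'$-module with a finite basis consisting of $1$ and of elements of degrees between $2$ and $n$.
2. There is a $B'$-linear chain map $\varepsilon\colon A\to B'$ of degree $-n$ such that the pairing $\varepsilon(ab)$ is perfect over $B'$.

The model $B'$ of the base is part of the data. This freedom is essential for our proof.

### 1.2 Other relevant work

For a single space, existence is proven in [LS] and again in [H1, H2]. The uniqueness conjecture of [LS] was settled in [H2, H3]. We know of no earlier general existence theorem for families.

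What is known for families concerns obstructions. Berglund attaches characteristic classes to Poincaré fibrations using the Lie graph complex; see the account in [NS]. Naef and Stoll [NS] express the fiberwise THH Euler characteristic by traces of $A_\infty$-operations. They also prove that the non-trivalent one-loop classes vanish on manifold bundles. Our counterexample is detected by a trace of this kind.

The graph algebra of Section 2 is a version over $B$ of the complexes of Campos–Willwacher [CW] and Idrissi [I]; see also [W]. Its partition function was constructed for framed bundles by Prigge [P]. For general bundles we use a theorem of Khoroshkin and Willwacher [KW].

The passage from a strict algebra to a solution of the master equation is standard [CL]. Our main result goes in the opposite direction. It uses the correspondence between invariant tensors and graphs, as in [K], and the device from [H1] of adjoining exact partners to cochains.

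### 1.3 Summary of results

In Definition 2.2, we call a solution of the master equation a *quantization*. It assigns elements of $B$ to graphs with vertices decorated by $\Omega$, compatibly with contracting and cutting edges.

**Theorem A (Existence criterion).** *A Poincaré fibration has a fiberwise Poincaré duality model if and only if it admits a quantization.*

**Theorem B (Smooth bundles).** *Let $\Bbbk=\mathbb R$. Let $E\to X$ be a smooth bundle of closed simply connected $n$-manifolds, $n\ge5$, over a compact simply connected manifold, possibly with boundary.*

1. *If $n$ is even, then the bundle has a fiberwise Poincaré duality model.*
2. *If $n$ is odd, the same holds provided that the top Pontryagin class of the vertical tangent bundle vanishes in $H^{2n-2}(E;\mathbb R)$.*

**Theorem C (General fibrations).**

1. *If $M$ is $(r-1)$-connected and $\dim X\le\min(2r-2,\,n-3)$, then every Poincaré fibration over $X$ with fiber $M$ has a fiberwise Poincaré duality model.*
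2. *There is a Poincaré fibration over $S^5$, with $2$-connected fiber and $n=9$, which has none.*

The nondegenerate quotient used in [LS] and [H1] does not help over a base, because it need not be a free module. Instead, we adjoin a large acyclic complex in the middle degrees and treat the unknown structure constants as new coordinates on the base. Invariant theory shows that the cohomology added in this way comes from graphs. A quantization then allows us to remove it.

The formulas of [CFL] for the canonical dIBL-algebra use only the differential, the product and the inverse of the pairing. They therefore apply over $B'$ to all models obtained here.

## 2 Graph algebras and quantizations

In this section, we define quantizations and prove the easy half of Theorem A. We then find a finite self-dual subcomplex in an extension of $\Omega$.

From now on, CDGAs are $\mathbb Z$-graded unless stated otherwise. We use the model structure of [Hi], in which every object is fibrant. An *augmentation* of a $B$-CDGA is a morphism of $B$-CDGAs to $B$. If two cofibrant $B$-CDGAs are quasi-isomorphic and one has an augmentation, then so does the other.

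We have $B^0=\Bbbk$ and $B^1=0$. Hence every bounded below dg $B$-module which is free as a graded module is semifree. Such a module is the sum of a minimal module and a module $B\otimes(C\oplus dC)$.

Our sign convention is as follows. Each vertex of a graph carries a symbol of degree $-n$. Each edge is oriented and carries a symbol of degree $n$ and a label. Contracting an edge cancels its symbol against that of its initial vertex. All signs are then Koszul signs, and we do not display them. A *tadpole* is an edge from a vertex to itself.

**Definition 2.1 (Graph algebra).** Let $\Delta\in\Omega\otimes_B\Omega$ be a cocycle of degree $n$ on which the flip acts by $(-1)^n$. The algebra $\mathrm{Gr}(\Omega,\Delta)$ is spanned over $B$ by finite graphs without tadpoles, whose vertices are decorated by elements of $\Omega$. Every edge has the same label $h$ of degree $-1$.

We impose multilinearity over $B$ and invariance under isomorphisms, and reversing an edge gives the sign $(-1)^n$. The product is disjoint union, and the differential is
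$$d=d_\Omega+\sum_e(\mathrm{con}_e-\mathrm{cut}_e).$$
Here $\mathrm{con}_e$ contracts $e$ and multiplies the two decorations; it is zero if a tadpole would arise. The operation $\mathrm{cut}_e$ deletes $e$ and multiplies the decorations at its ends by $\Delta$.

For even $n$, graphs with parallel edges vanish by symmetry. For odd $n$, the multiplication $\mu$ satisfies $\mu(\Delta)=0$. With these two observations, $d^2=0$ is immediate. Adjoining the connected graphs in the order of their number of edges shows that $\mathrm{Gr}(\Omega,\Delta)$ is cofibrant over $B$.

**Definition 2.2 (Quantization).** A *quantization* is a choice of $\Delta$ and of an augmentation $Z\colon\mathrm{Gr}(\Omega,\Delta)\to B$ whose restriction $\varepsilon\colon\Omega\to B$ to one-vertex graphs is not null-homotopic.

**Lemma 2.3 (Change of data).**

(a) *If $\Delta$ and $\Delta'$ are cohomologous, there is an isomorphism $\mathrm{Gr}(\Omega,\Delta')\cong\mathrm{Gr}(\Omega,\Delta)$ fixing one-vertex graphs.*

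(b) *Let $B\to B'$ be a quasi-isomorphism. If there is a morphism of $B$-CDGAs $\mathrm{Gr}(\Omega,\Delta)\to B'$ whose one-vertex part is not null-homotopic, then there is a quantization.*

*Proof.* (a) Write $\Delta'-\Delta=d\beta$, where $\beta$ has the same symmetry as $\Delta$. Replace every edge by itself minus the cut with $\beta$. This map is unipotent, and it commutes with $d$ on graphs without parallel edges. That suffices for even $n$. For odd $n$, the additional terms contain $\mu(\beta)=0$.

(b) By cofibrancy, the morphism lifts to $B$ up to homotopy. ∎

For a finite free module with a perfect pairing, the *diagonal* is the tensor $\sum f_i\otimes f^i$ with $\sum\langle a,f_i\rangle f^i=a$ for all $a$.

**Proposition 2.4 (Necessity).** *A fibration with a fiberwise Poincaré duality model admits a quantization.*

*Proof.* Let $\Delta_A$ be the diagonal of $A$, and form $\mathrm{Gr}(A,\Delta_A)$ over $B'$. Send one-vertex graphs to $B'$ by $\varepsilon$, and send all graphs with an edge to zero. This is a chain map because $\varepsilon(ab)=\sum\varepsilon(af_i)\varepsilon(f^ib)$.

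The map $B'\otimes_B\Omega\to A$ is a homotopy equivalence of semifree modules. So there is a $\Delta\in\Omega\otimes_B\Omega$ whose image is cohomologous to $\Delta_A$. Moreover, $\varepsilon$ is not null-homotopic, since otherwise the isomorphism $A\cong\mathrm{Hom}_{B'}(A,B')$ would be null-homotopic. Now apply Lemma 2.3. ∎

For the rest of the paper, put
$$l=\lfloor n/2\rfloor,\qquad m=n-l-1\ge2 .$$

**Lemma 2.5 (Finite self-dual subcomplex).** *There is a $B$-linear chain map $\varepsilon\colon\Omega\to B$ of degree $-n$ which is not null-homotopic. For every such $\varepsilon$, there are an acyclic Sullivan extension $\Omega\subset\Omega'$, an extension of $\varepsilon$ to $\Omega'$, and a direct summand $F$ of the dg module $\Omega'$ with the following properties.*

- *(F1) The inclusion $F\to\Omega'$ is a homotopy equivalence. As a graded module, $F=B\otimes V$, where $V=\Bbbk1\oplus\bar V$ and $\bar V$ is finite-dimensional and lies in degrees $2,\dots,n$.*
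- *(F2) The pairing $\varepsilon(ab)$ is perfect on $F$.*
- *(F3) If $a,b\in\Omega'$ have positive degrees and $|a|+|b|\le l$, then $ab\in F$.*

*If $\varepsilon$ comes from a quantization, then $\mathrm{Gr}(\Omega',\Delta_F)$ has an augmentation with one-vertex part $\varepsilon$, where $\Delta_F$ is the diagonal of $F$.*

*Proof.* Let $H=B\otimes H^*(M)$ be a minimal summand of $\Omega$. A chain map $H\to B$ of degree $-n$ is determined by its value on the top class. This value is an arbitrary scalar, and it is nonzero exactly when the map is not null-homotopic. This gives the first claim.

The pairing on $H$ is perfect modulo $B^{>0}$, and hence it is perfect. Therefore $\Omega=H\oplus H^\perp$, where $H^\perp\cong B\otimes(C\oplus dC)$ and $C$ is of finite type in degrees at least $2$.

Let $T=C^{\le l}\oplus d(C^{\le l})$. Let $T^\vee$ be the dual complex, shifted so that evaluation has degree $-n$. It is acyclic and lies in degrees $m,\dots,n-2$. Put $\Omega'=\Omega\otimes\mathrm{Sym}(T^\vee)$. On $\Omega\otimes T^\vee$, define $\varepsilon$ by projecting $\Omega$ to $B\otimes T$ and evaluating. On higher symmetric powers, let $\varepsilon$ be zero.

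Then $F=H\oplus B\otimes(T\oplus T^\vee)$ satisfies (F1) and (F2). In (F3), both factors have degree at most $l-2<m$. So they lie in $\Omega$, and their product lies in $\Omega^{\le l}\subset F$.

For the last claim, divide $\mathrm{Gr}(\Omega,\Delta)$ and $\mathrm{Gr}(\Omega',\Delta)$ by the relations which replace an isolated vertex $a$ by $\varepsilon(a)$. The quotients are cofibrant, and the filtration by the number of edges shows that they are quasi-isomorphic. Hence the second quotient has an augmentation.

The values of this augmentation on one-edge graphs form a chain homotopy between $\varepsilon(ab)$ and $(\varepsilon\otimes\varepsilon)((a\otimes b)\Delta)$. By (F1) and (F2), this means that $\Delta$ is cohomologous to $\Delta_F$. Apply Lemma 2.3(a). ∎

In Sections 3 and 4, we write $\Omega$ for $\Omega'$. We fix $\varepsilon$ and $F$, and all cuts use $\Delta_F=\sum f_i\otimes f^i$.

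## 3 Graphs with labeled edges

Invariant theory will produce edges labeled by operators other than the propagator. In this section, we prove a normal form theorem for such graphs and conclude that the extra labels cause no new obstruction.

**Definition 3.1 (Label algebra).** A *label algebra* is a dg algebra $\mathfrak E$ over $\Bbbk$, with unit $p\ne0$, together with

- an anti-involution $\varphi\mapsto\varphi^*$ commuting with $d$;
- an element $h=h^*$ of degree $-1$ with $dh=p$;
- a graded cyclic chain map $\operatorname{tr}\colon\mathfrak E\to\Bbbk$ of degree zero with $\operatorname{tr}\varphi^*=(-1)^n\operatorname{tr}\varphi$ and $\operatorname{tr}p=0$.

The initial example is the free associative algebra $\mathfrak E_0=\Bbbk\langle h\rangle$ with zero trace. One should think of $p$ as the projection to the complement of $F$, and of $h$ as the propagator.

**Definition 3.2 (Labeled graph algebra).** Consider graphs, now with tadpoles allowed, whose vertices are decorated by $\Omega$ and whose edges are labeled by $\mathfrak E$. Reversing an edge replaces its label $\varphi$ by $(-1)^n\varphi^*$. The differential acts on decorations and labels. The $B$-CDGA $\Gamma(\mathfrak E)$ is the quotient by the following relations.

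- (R1) A graph with a non-tadpole edge $e$ labeled by $p$ equals its image under $\mathrm{con}_e-\mathrm{cut}_e$. The contraction may now create tadpoles. A graph with a tadpole labeled by $p$ is zero.
- (R2) A bivalent vertex decorated by $1$ is erased, and the two labels are multiplied. If its half-edges form a tadpole labeled by $\varphi$, the component is replaced by $\operatorname{tr}\varphi$.
- (R3) A graph with a univalent vertex decorated by an element of $F$ is zero.
- (R4) An isolated vertex decorated by $a$ is replaced by $\varepsilon(a)$.

Each of these families of relations is preserved by $d$.

**Proposition 3.3 (Normal form).** *Filter $\Gamma(\mathfrak E)$ by the number of edges. The associated graded algebra is*
$$\bigoplus_\gamma\Bigl(\bigotimes_{v}\Omega_v\otimes\bigotimes_e\mathfrak E/\Bbbk p\Bigr)_{\mathrm{Aut}\,\gamma},$$
*with the degree shifts of Section 2. The sum is over graphs without isolated vertices. The module $\Omega_v$ is $\Omega/F$ for a univalent vertex, $\Omega/B$ for a bivalent vertex, and $\Omega$ otherwise.*

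*Proof.* Choose a $B$-basis of $\Omega$ containing a basis of $F$, which in turn contains $1$. Choose a basis of $\mathfrak E$ which contains $p$ and consists of eigenvectors of $*$. Read (R1)–(R4) as rewriting rules for graphs decorated by basis elements.

The rules are compatible with isomorphisms, and each lowers the total number of vertices and edges. By the diamond lemma [Be], it suffices to show that any two rules applicable to one graph lead to a common result. Rules applied at unrelated places commute. The following overlaps remain.

1. *Two edges $e,f$ labeled by $p$.* Contractions and cuts at different edges commute unless the edges are parallel. If they are parallel, contracting one turns the other into a $p$-tadpole, which is zero. Both orders then give $\mathrm{cut}_e\mathrm{cut}_f$ minus the graph in which the two vertices are merged and multiplied by $\mu(\Delta_F)$.

2. *A $p$-edge ending at a univalent vertex decorated by $a\in F$.* Rule (R3) gives zero. Rule (R1), followed by (R4), multiplies the decoration at the other end by $a-\sum\varepsilon(af_i)f^i=0$.

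3. *A $p$-edge ending at a bivalent vertex decorated by $1$.* The contraction is the result of (R2). The cut leaves a univalent vertex decorated by $F$, so it is zero by (R3). If the edge is a tadpole, both rules give zero because $\operatorname{tr}p=0$.

4. *Adjacent bivalent vertices decorated by $1$.* Use associativity of $\mathfrak E$, or cyclicity of the trace if the two vertices form a component.

5. *A vertex as in (R3) adjacent to a vertex as in (R2) or (R3).* Both orders give zero.

Hence the irreducible graphs, modulo isomorphisms, span $\Gamma(\mathfrak E)$ without further relations. Rules (R1) and (R2) lower the number of edges, which gives the stated differential on the associated graded. ∎

**Corollary 3.4 (Independence of labels).** *The algebra $\Gamma(\mathfrak E)$ is cofibrant over $B$, and $\Gamma(\mathfrak E_0)\to\Gamma(\mathfrak E)$ is a quasi-isomorphism. In particular, if $\Gamma(\mathfrak E_0)$ has an augmentation, then so does $\Gamma(\mathfrak E)$.*

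*Proof.* The algebra is obtained by adjoining, for $j=1,2,\dots$, the symmetric algebra on the module $N_j$ of connected graphs with $j$ edges. By Proposition 3.3, $N_j$ is a direct summand of a semifree module. This gives cofibrancy.

A label algebra is acyclic because $dh=p$. So the cohomology of $\mathfrak E/\Bbbk p$ is spanned by $h$, and the map is a quasi-isomorphism on the associated graded. ∎

**Lemma 3.5 (Evaluation).** *An augmentation $Z$ of $\mathrm{Gr}(\Omega,\Delta_F)$ with one-vertex part $\varepsilon$ induces an augmentation of $\Gamma(\mathfrak E_0)$.*

*Proof.* First consider graphs labeled only by $p$ and $h$. Eliminate the $p$-edges by (R1), discard the graphs with tadpoles, and apply $Z$. By overlap 1 above, the order of elimination does not matter. The result is a chain map, because replacing $h$ by $p$ and applying (R1) gives the differential of Definition 2.1.

By the computation in overlap 2, this map kills graphs in which a $p$-edge ends at a univalent vertex decorated by $F$. By overlap 3, two $p$-edges meeting at a bivalent vertex decorated by $1$ may be replaced by one $p$-edge.

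Now evaluate an edge labeled by $h^j$ as a path labeled $p,h,p,\dots,h,p$, with $j$ copies of $h$ and with inner vertices decorated by $1$. The previous paragraph shows that this respects the differential, the first part of (R2), and (R3). Relations (R1) and (R4) hold by construction. Finally, the component in the second part of (R2) with label $h^j$, $j\ge1$, has degree $-j$. Its value in $B$ is therefore zero. ∎

We also need a rooted version. Let $\Gamma^\bullet(\mathfrak E)$ be defined by graphs with one distinguished vertex, the *root*. The root has no degree shift and is exempt from (R2)–(R4). Gluing roots makes $\Gamma^\bullet(\mathfrak E)$ a CDGA over $\Gamma(\mathfrak E)$, and the one-vertex graphs give a CDGA morphism $\Omega\to\Gamma^\bullet(\mathfrak E)$.

**Lemma 3.6 (Rooted graphs).** *The map $i\colon\Gamma(\mathfrak E)\otimes_BF\to\Gamma^\bullet(\mathfrak E)$ is a homotopy equivalence of $\Gamma(\mathfrak E)$-modules.*

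*Proof.* For a rooted graph $y$, let $\varepsilon(y)\in\Gamma(\mathfrak E)$ be obtained by making the root an ordinary vertex. Put $\pi(y)=\sum\varepsilon(yf_i)\otimes f^i$. Let $h(y)$ be obtained by joining the old root to a new root by an $h$-edge. Then (R4) and (R1) give
$$\pi i=1,\qquad dh+hd=1-i\pi. \tag{1}$$
∎

## 4 The universal Poincaré duality algebra

In this section, we construct the universal Poincaré duality algebra on the sum of $F$ and an acyclic complex. We relate its base to $\Gamma(\mathfrak E)$ in a range of degrees and prove Theorem A.

Let $K_1$ be the complex with basis $x,dx$, where $|x|=m$, and let $h_1$ be its contraction. For a finite-dimensional vector space $W$ in degree zero, put
$$K=(K_1\otimes W)\oplus(K_1\otimes W)^\vee,\qquad G=\mathrm{GL}(W).$$
The dual is shifted as in Lemma 2.5, so the second summand lies in degrees $l$ and $l+1$. We equip $K$ with the hyperbolic pairing and denote its diagonal by $\Delta_K$.

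The algebra
$$\mathfrak E=\mathrm{End}_G(K)=\mathrm{End}(K_1)\times\mathrm{End}(K_1)^{\mathrm{op}}$$
is a label algebra. The involution is the adjoint, $h=(h_1,h_1)$, and the trace is the supertrace on $K$. The map $\varphi\mapsto(\varphi\otimes1)\Delta_K$ identifies $\mathfrak E$ with $(K\otimes K)^G$.

Let $P=F\oplus(B\otimes K)$ be the orthogonal sum, with diagonal $\Delta_P=\Delta_F+\Delta_K$. Let $Q\subset F\otimes_BF$ be the dg submodule generated by the tensors $a\otimes b$ with $a,b\in\bar V$ and $|a|+|b|\le l$. By (F3), we have $\mu(Q)\subset F$.

**Definition 4.1 (Universal base).** Let $\hat S$ be the free $B$-CDGA receiving a graded symmetric trilinear chain map $c\colon P^{\otimes3}\to\hat S$ of degree $-n$. Let $O$ be its quotient by the following relations.

1. $c(a_1,a_2,a_3)=\varepsilon(a_1a_2a_3)$ for $a_i\in F$.
2. $c(1,u,v)=\langle u,v\rangle$ for $u,v\in P$.
3. $c(q,k)=0$ for $q\in Q$ and $k\in K$.
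4. The expression $\sum c(u_1,u_2,\Delta_P')\,c(\Delta_P'',u_3,u_4)$ is graded symmetric in $u_1,\dots,u_4\in P$. Here $\Delta_P=\sum\Delta_P'\otimes\Delta_P''$.

These relations generate a $G$-invariant dg ideal. On $A=O\otimes_BP$, define a product by $\langle uv,w\rangle=c(u,v,w)$. It is commutative and satisfies the Leibniz rule. It is unital by relation 2 and associative by relation 4. The orientation $\langle1,-\rangle$ induces the given perfect pairing. So $A$ is a Poincaré duality algebra over $O$, with a basis as in Definition 1.1.

Relations 1–3 eliminate all variables except those in the following table, where $a,b\in\bar V$ and $k,k',k''\in K$.

| Variable | Lower bound for its degree | Lower bound if $k\in(K_1\otimes W)^\vee$ |
|---|---|---|
| $c(a,b,k)$ with $\lvert a\rvert+\lvert b\rvert>l$ | $l+1+m-n=0$ | $2l+1-n\ge0$ |
| $c(a,k,k')$ | $2+2m-n\ge0$ | $2+l+m-n=1$ |
| $c(k,k',k'')$ | $3m-n\ge0$ | $l+2m-n\ge1$ |

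Let $S$ be the free graded commutative $B$-algebra on these variables. We obtain equivariant surjections of graded algebras $\hat S\to S\to O$. In particular, $O$ is non-negatively graded.

**Lemma 4.2 (Only invariants matter).** *The inclusion $O^G\to O$ is a quasi-isomorphism. The same holds for the quotient of $O$ by the dg ideal generated by any set of $G$-invariant elements of degree zero.*

*Proof.* For $\xi\in\mathfrak{gl}(W)$, let $\iota_\xi$ act by $h_1\otimes\xi$ on $K_1\otimes W$, by the negative adjoint on the dual, and by zero on $F$. Then $[d,\iota_\xi]$ is the action of $\xi$.

The operator $\iota_\xi$ is skew for the pairing and preserves $K$. So the induced derivation of $\hat S$ preserves the ideal of relations. It follows that $\mathfrak{gl}(W)$ acts trivially on $H(O)$. By complete reducibility, all non-trivial isotypic components of $O$ are acyclic.

If $f$ is invariant of degree zero, then $\iota_\xi f=0$ for degree reasons, and hence $\iota_\xi df=0$. So the homotopies descend to the quotient. ∎

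A *diagram* is a trivalent graph in which some half-edges are unpaired and decorated by elements of $F$. We call these *hairs*. The other half-edges are joined into edges labeled by $\mathfrak E$. A diagram $t$ has two values.

- Put $c$ at the vertices and $(\varphi\otimes1)\Delta_K$ on an edge labeled by $\varphi$, and contract. This gives an element of $\hat S^G$, with image $v_O(t)\in O^G$.
- Multiply the hairs at each vertex in $\Omega$. This gives $v_\Gamma(t)\in\Gamma(\mathfrak E)$.

Both maps respect differentials and disjoint unions.

We use the two fundamental theorems of invariant theory [Pr]. The invariants in $W^{\otimes r}\otimes W^{*\otimes s}$ vanish for $r\ne s$, and they are spanned by complete contractions for $r=s$. The linear relations among complete contractions are spanned by antisymmetrizations over $\dim W+1$ of the factors $W^*$.

**Proposition 4.3 (Stable range).** *The map $v_O$ is onto $O^G$. Suppose that $\dim W\ge3N+(\dim V)^2$. If $t$ is a $B$-linear combination of diagrams of total degree at most $N$ and $v_O(t)=0$, then $v_\Gamma(t)=0$.*

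*Proof.* Surjectivity follows from the first fundamental theorem and complete reducibility.

By the same two facts, the invariant part of the ideal of relations is spanned by the values of diagrams into which one of the relations 1–4 has been inserted. The map $v_\Gamma$ vanishes on all of these:

- Relation 1 holds by (R4).
- Relation 2 holds by (R2), (R3) or (R4), according to the number of hairs.
- Relation 3 holds by (R3), since $\mu(Q)\subset F$.
- In relation 4, the tensor $\Delta_P$ is the sum of a $p$-edge and a pair of hairs $\Delta_F$. By (R1), this sum merges the two vertices into one, and the result is symmetric.

We may therefore assume that the value of $t$ in $\hat S$ is zero.

Use relations 1–3 to rewrite $t$ as a combination $t'$ of diagrams all of whose vertices appear in the table. Then $v_\Gamma(t')=v_\Gamma(t)$, and the value of $t'$ in $S$ is zero. We claim that $t'=0$.

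Expand the labels in bases of $K_1$ and $K_1^\vee$. A diagram becomes a collection of vertices, each of a definite non-negative degree, together with a matching of $W$-legs with $W^*$-legs. By the second fundamental theorem, $t'$ is a combination of antisymmetrizations over $\dim W+1$ of the $W^*$-legs of such diagrams.

At most $3N$ of these legs belong to vertices of positive degree. By the last column of the table, each remaining leg belongs to a vertex $c(a,b,k)$ of degree zero. Such a vertex has a single leg, and it is determined by the basis elements $a$ and $b$. More than $(\dim V)^2$ legs remain, so two of these vertices are identical. Exchanging them is an even symmetry, and hence the antisymmetrization is zero. ∎

**Proposition 4.4 (Rectification).** *If $\Gamma(\mathfrak E_0)$ has an augmentation, then the fibration has a fiberwise Poincaré duality model.*

*Proof.* Choose $N\ge2$ with $N>\dim X$, and choose $W$ as in Proposition 4.3. Write $\Gamma=\Gamma(\mathfrak E)$ and $\Gamma^\bullet=\Gamma^\bullet(\mathfrak E)$. By Corollary 3.4, there is an augmentation $\rho\colon\Gamma\to B$.

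*Step 1: A correspondence.* Let $\tilde O\subset O\times\Gamma$ be the sub-CDGA spanned by the pairs $(v_O(t),v_\Gamma(t))$. By Proposition 4.3, the map $\tilde O\to O^G$ is surjective, and it is bijective in degrees at most $N$. In particular, $\tilde O$ is non-negatively graded.

A *rooted diagram* is a diagram with one extra univalent vertex, the root, whose half-edge is either a hair or part of an edge. It has a value in $A$ and a value in $\Gamma^\bullet$. Let $\tilde A\subset A\times\Gamma^\bullet$ be the span of these pairs.

This span is an $\tilde O$-subalgebra. Indeed, to multiply two rooted diagrams, join the half-edges at their roots at a new trivalent vertex, and connect that vertex to a new root by $\Delta_P$. This formula holds in $A$ by definition and in $\Gamma^\bullet$ by (R1).

On $A$, the projection $\pi$ to $O\otimes_BF$ and the operator $h$ satisfy (1). On rooted diagrams they act by the same formulas as the operators of Lemma 3.6:

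- If the root has a hair, then $\pi$ is the identity and $h$ is zero.
- If the root has an edge labeled by $\varphi$, then $\pi$ is zero and $h$ changes the label to $h\varphi$.

So (1) holds for $\tilde A$. Consequently, for every morphism $\tilde O\to C$ of CDGAs, the map
$$C\otimes_BF\longrightarrow C\otimes_{\tilde O}\tilde A \tag{2}$$
is a homotopy equivalence.

*Step 2: Degree zero.* We also write $\rho$ for the composition $\tilde O\to\Gamma\to B$. Let $J\subset\tilde O$ be the dg ideal generated by the elements $f-\rho(f)$ with $|f|=0$. Put
$$\tilde O_1=\tilde O/J,\qquad O_1=O/JO.$$
Then $\tilde O_1^0=\Bbbk$, and $\rho$ descends to $\tilde O_1$.

By complete reducibility, $O_1^G=O^G/JO^G$. So $\tilde O_1\to O_1^G$ is still bijective in degrees at most $N$. By Lemma 4.2, the cone of $\tilde O_1\to O_1$ has no cohomology below degree $N$.

*Step 3: The new base.* The map $\tilde O_1\to B$ is surjective on cohomology, because it is an augmentation. Adjoin free generators, one at a time, each killing a nonzero class in the kernel on cohomology. By transfinite induction, we obtain a factorization $\tilde O_1\to\tilde B\to B$ whose second map is a quasi-isomorphism.

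Only generators of non-negative degree are needed, because $H^0$ remains $\Bbbk$ throughout. To check this for a generator $z$ of degree zero, suppose that $\sum_{j\le r}b_jz^j$ is closed, with $r\ge1$ and $b_r\ne0$. Then $b_r$ is a scalar and $db_{r-1}=-rb_r\,dz$. So the class killed by $z$ was already zero, which is a contradiction.

Put $B''=O_1\otimes_{\tilde O_1}\tilde B$. Since $\tilde B$ is semifree over $\tilde O_1$ on generators of non-negative degree, the map $\tilde B\to B''$ is an isomorphism on cohomology below degree $N$.

Now kill all cohomology of $B''$ in degrees at least $N$, again one nonzero class at a time. This uses generators of degree at least $N-1$ and does not change the cohomology below degree $N$. Call the result $B'$. It is a non-negatively graded $O$-algebra. Since $H^{\ge N}(X)=0$, the map $\tilde B\to B'$ is a quasi-isomorphism.

*Step 4: Comparison.* We have a zigzag of morphisms of CDGAs:
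$$\begin{array}{ccccccc}
B'&\longleftarrow&\tilde B&\longrightarrow&B&=&B\\
\downarrow&&\downarrow&&\downarrow&&\downarrow\\
B'\otimes_OA&\longleftarrow&\tilde B\otimes_{\tilde O}\tilde A&\longrightarrow&B\otimes_\Gamma\Gamma^\bullet&\longleftarrow&\Omega.
\end{array}$$
In each column, the base change of $F$ maps by a homotopy equivalence to the lower algebra. For the four columns, this follows from acyclicity of $K$, from (2), from Lemma 3.6 and from (F1), respectively. These maps are compatible with the horizontal arrows, so all horizontal arrows are quasi-isomorphisms.

The right column is cofibrant in the category of morphisms of CDGAs. Hence it maps to the left column by a commutative square of quasi-isomorphisms. The left column is the required model. ∎

*Proof of Theorem A.* One implication is Proposition 2.4. The other follows from Lemma 2.5, Lemma 3.5 and Proposition 4.4. ∎

## 5 Smooth fiber bundles

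In this section, we construct a quantization from configuration space integrals and prove Theorem B. The hidden faces are controlled by the following result.

Let $\mathrm{GC}_n$ be Kontsevich's dg Lie algebra of functionals on connected graphs with at least bivalent vertices, with tadpoles allowed. Its bracket is dual to collapsing subgraphs, and it is complete for the filtration by loop order. We identify $H^*(B\mathrm{SO}(n);\mathbb R)$ with the invariant polynomials. We write $\mathrm{Eu}$ for the Euler polynomial, which is zero for odd $n$.

Let $\omega$ be an $\mathrm{SO}(n)$-equivariant form of degree $n-1$ on $S^{n-1}$. We require that it has integral $1$, that its equivariant differential is $-\mathrm{Eu}$, and that the antipodal map acts on it by $(-1)^n$.

Define $\mathfrak m\in\mathrm{GC}_n\hat\otimes H^*(B\mathrm{SO}(n))$ as follows. On a graph without tadpoles, it is the equivariant integral of $\prod_e\omega_e$ over the compactified space of configurations of the vertices in $\mathbb R^n$, modulo translations and dilations. On the graph consisting of one vertex and one tadpole, it is $\mathrm{Eu}$. On all other graphs with tadpoles, it is zero.

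**Theorem 5.1 (Khoroshkin–Willwacher [KW, Theorem 7.1 of the 2017 version]; see also [CDIW]).** *The element $\mathfrak m$ is a Maurer–Cartan element. For even $n$, it is gauge equivalent to its one-vertex tadpole term. For odd $n$, it is gauge equivalent to a series $\sum_{j\ge1}c_j\,p_{\mathrm{top}}^j\,\theta_{2j+1}$. Here $c_j\in\mathbb R$, the class $p_{\mathrm{top}}$ is the Pontryagin class of degree $2n-2$, and $\theta_{2j+1}$ has two vertices joined by $2j+1$ edges.*

*Proof of Theorem B.* Choose a metric and a metric connection on the vertical tangent bundle. The Chern–Weil map turns invariant polynomials into closed forms on $E$. It also turns $\omega$ into an angular form on the vertical sphere bundle.

This sphere bundle is the boundary of the fiberwise spherical blow-up of the diagonal in $E\times_XE$. Extend the angular form to a collar, cut it off, and symmetrize. We obtain a propagator $\mathcal P$ with $d\mathcal P=-\Delta_0$. Here $\Delta_0$ is a smooth Thom form on $E\times_XE$, whose restriction to the diagonal is the Euler form.

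Let $\mathcal G$ be the variant of Definition 2.1 in which tadpoles are allowed and a graph with $k$ vertices is decorated by one form on the $k$-fold fiber product of $E$ over $X$. Cuts use $\Delta_0$. Contractions may create tadpoles, and a tadpole is cut but not contracted.

For $\xi\in\mathrm{GC}_n\hat\otimes\Omega_{\mathrm{dR}}(E)$, let $D_\xi$ be the following derivation of $\mathcal G$. Sum over connected subgraphs $\gamma$, collapse $\gamma$ to a vertex, and multiply by $\xi(\gamma)$ at that vertex. These derivations commute with cutting edges. So they define an action of the dg Lie algebra on $\mathcal G$, the usual action of [CW, CDIW].

For a graph without tadpoles decorated by $\alpha$, put
$$Z_0=\int\alpha\wedge\prod_e\mathcal P_e\ \in\ \Omega_{\mathrm{dR}}(X).$$
The integral is along the fibers of the compactified fiberwise configuration space of the vertices. On graphs with tadpoles, put $Z_0=0$. The map $Z_0$ is multiplicative, and we claim that
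$$d\circ Z_0=Z_0\circ(d+D_{\mathfrak m}). \tag{3}$$

For a graph without tadpoles, (3) is Stokes' formula. Differentiating the integrand gives the differential of $\alpha$ and the cuts. On the face where a set of vertices collides, we integrate over the infinitesimal configurations. This gives the Chern–Weil image of the equivariant integral for the subgraph spanned by that set. A single edge contributes $\mathrm{con}_e$. Any other subgraph which is disconnected or has a univalent vertex contributes zero, because the integrand is pulled back from a space of smaller dimension. The remaining subgraphs contribute $D_{\mathfrak m}$.

For a graph with tadpoles, the cut of a tadpole cancels against the tadpole term of $\mathfrak m$. Every other term on the right of (3) is zero or still has a tadpole. This proves (3).

Each $D_\xi$ lowers the number of edges. So a gauge transformation acts on $\mathcal G$ by an algebra automorphism $\exp D_\xi$, which fixes the graphs without edges. We use it to replace $\mathfrak m$ in (3) by the normal form of Theorem 5.1.

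For even $n$, the graphs without tadpoles form a subcomplex, because parallel edges vanish. The tadpole term acts on this subcomplex by zero.

For odd $n$, tadpoles vanish by symmetry. By assumption, the form representing $p_{\mathrm{top}}$ is exact. So the map $\mathbb R[p_{\mathrm{top}}]\to\Omega_{\mathrm{dR}}(E)$ factors through a contractible CDGA, and the normal form is gauge equivalent to zero.

In both cases, we obtain a CDGA morphism from the graphs without tadpoles to $\Omega_{\mathrm{dR}}(X)$, for the differential of Definition 2.1. Its one-vertex part is integration along the fiber.

Finally, $\Omega\otimes_B\Omega$ is a Sullivan model of $E\times_XE$ [FHT]. Choose $\Delta$ in it whose image is cohomologous to $\Delta_0$. The proof of Lemma 2.3(a) applies verbatim to decorations by forms, so we obtain a morphism $\mathrm{Gr}(\Omega,\Delta)\to\Omega_{\mathrm{dR}}(X)$. Lemma 2.3(b) gives a quantization, and Theorem A gives the model. ∎

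## 6 Obstructions for general fibrations

In this section, we locate the first obstructions and show that they can be nonzero.

*Proof of Theorem C(1).* Choose $\varepsilon$ and $F$ as in Lemma 2.5. By Proposition 4.4, it suffices to construct an augmentation of $\Gamma(\mathfrak E_0)$. We use induction on the number $j$ of edges. The obstruction at stage $j$ lies in $H^1\mathrm{Hom}_B(N_j,B)$, with $N_j$ as in Corollary 3.4.

The module $\Omega/F$ is contractible. So, by Proposition 3.3, $N_j$ is homotopy equivalent to a finite semifree module generated by graphs without univalent vertices. Their edges are labeled by $h$, their vertices are decorated by $H^*(M)$, and bivalent vertices have decorations of degree at least $r$.

The summand with one vertex and one tadpole has zero attaching map, because $p$-tadpoles and traces vanish. We send it to zero. Every other graph with one loop is a cycle with at least two vertices, so it has degree at least $2(r-1)$.

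A graph with $g\ge2$ loops and decorations $a_v$ has degree
$$\sum_v(|a_v|-1)+(n-1)(g-1)\ \ge\ (n-3)(g-1),$$
since at most $2g-2$ of its vertices have valence greater than two.

A generator of degree $s$ contributes to the obstruction group only through $H^{s+1}(X)$. All these groups vanish under our assumption. ∎

*Proof of Theorem C(2).* Let $B=\Lambda(\beta)$ and $R=\Lambda(\beta,a)$, with $|\beta|=5$, $|a|=3$ and zero differential. For $s=\pm$, let $L_s$ be the free $R$-module on generators $x^s_j$, $j\ge0$, with
$$|x_j^+|=4+2j,\qquad|x_j^-|=5+2j,\qquad dx_j^s=a\,x_{j-1}^s+s\beta\,x_{j-2}^s .$$
Generators with negative index are zero. Let $z$ be closed of degree $6$. Make
$$U=R\oplus L_+\oplus L_-\oplus Rz$$
into an $R$-algebra by
$$x_0^+x_0^-=az,\qquad x_1^+x_0^-=\beta z,\qquad x_0^+x_1^-=-\beta z,$$
all other products of the generators $x_j^s$ and $z$ being zero. The Leibniz rule for $x_i^+x_j^-$ is non-trivial only for $i+j=2$, where it follows from $a\beta=-\beta a$.

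The cohomology of $U/\beta U$ has the basis $1,a,x_0^+,x_0^-,z,az$. It is a $2$-connected Poincaré duality algebra of degree $9$. Sullivan realization therefore gives a Poincaré fibration over $S^5$ modeled by $B\to U$.

Let $t$ be a variable of degree $-2$, and equip $U[[t]]$ with the differential $D=d+ta$. Multiplication by $a$ is a closed endomorphism. We compute its supertrace in $H(B)[[t]]$. The summands $R[[t]]$ and $Rz[[t]]$ contribute zero. In $L_s[[t]]$, the element $y=\sum_j(-t)^jx_j^s$ satisfies
$$Dy=st^2\beta y,\qquad ay=2st\beta y-(D\dot y-st^2\beta\dot y),$$
where the second identity is the $t$-derivative of the first.

So $y$ spans a $B[[t]]$-submodule of rank one. Its inclusion is a homotopy equivalence modulo $t$, and hence a homotopy equivalence. By the second identity, $a$ acts on it as $2st\beta$ up to homotopy. The generators for $s=+$ and $s=-$ have opposite parities. Hence the total supertrace is $4t\beta\ne0$.

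Suppose that $B'\to A$ is a fiberwise Poincaré duality model. The maps comparing $U$, $\Omega$ and $A$ are algebra morphisms and, after base change to $B'$, homotopy equivalences of modules. They remain homotopy equivalences after twisting by $ta$, so the supertrace for $A$ is also $4t\beta$. But $A$ has finite rank, so this supertrace is computed from the matrix of multiplication by $a$, which does not depend on $t$. This is a contradiction. ∎

**Questions.** The following are not settled by our proofs.

1. Is the condition on the Pontryagin class in Theorem B(2) needed?
2. For which fibrations can one take $B'=B$ or $B'=\Omega_{\mathrm{dR}}(X)$?
3. Does Theorem A hold for $n=4$, where the variables $c(k,k',k'')$ can have negative degree, and for bases with non-trivial fundamental group?
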